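\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pmu}{\mathbb{P}_{\mu}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multiplicative fractals via logarithmic averages]{Dimensions of fractals defined by multiplicative semigroups: a short proof via logarithmic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Peres, Schmeling, Seuret and Solomyak for the Hausdorff and Minkowski dimensions of sets such as $\{x:\ x_kx_{2k}x_{3k}=0\ \forall k\}$, and of their criterion for the two dimensions to agree. The hard direction, the upper bound for the Hausdorff dimension, is reduced to one telescoping series and one summation by parts. The argument also applies to some infinitely generated semigroups, including the perfect squares.
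\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge2$ and put $\Sigma_m=\{0,\ldots,m-1\}^{\N}$. Furstenberg \cite{Fur} showed that a closed shift-invariant subset of $\Sigma_m$ has equal Hausdorff and Minkowski dimensions. Multiplicative constraints behave differently. For
$$
X_2=\{x\in\Sigma_2:\ x_kx_{2k}=0\ \text{for all }k\},
$$
Fan, Liao and Ma \cite{FLM}, motivated by multiple ergodic averages, found the Minkowski dimension. Kenyon, Peres and Solomyak \cite{KPS} then found the Hausdorff dimension, which is smaller, and treated arbitrary closed constraints along the progressions $i,iq,iq^2,\ldots$. Peres, Schmeling, Seuret and Solomyak \cite{PSSS} replaced the powers of $q$ by a semigroup $S=\{\ell_1<\ell_2<\cdots\}$ generated by several primes, and so reached sets like
$$
X_{2,3}=\{x\in\Sigma_2:\ x_kx_{2k}x_{3k}=0\ \text{for all }k\}.
$$
The theory has since been extended to sponges \cite{Bru}, to the lattice $\N^d$ \cite{BHL}, to affine constraints \cite{BHLL} and to mixed additive and multiplicative constraints \cite{BLW}. We are not aware of a proof of the theorem of \cite{PSSS} other than the original one.

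\medskip

The difficulty lies in bounding the Hausdorff dimension from above. As in McMullen's work on carpets \cite{McM}, one constructs a measure $\mathbb P$ on the set and must show that
\begin{equation}\label{eq-goal}
\liminf_{n\to\infty}\frac{-\log_m\mathbb P[x_1\ldots x_n]}{n}\le D
\end{equation}
at \emph{every} point $x$ of the set, where $D$ is the claimed dimension. In \cite[Section 5]{KPS} the quotient is averaged over $n=q,q^2,\ldots,q^M$, and the error terms telescope. In \cite[Section 6]{PSSS} it is expanded into two families of averages, truncated using $\sum_k k/\ell_k<\infty$, and averaged again over the scales $n\ell_1,\ldots,n\ell_M$. A lattice point count then shows that most elements of $S$ are divisible by any given one, so that most of the terms cancel.

Our proof needs none of these steps. Write $-\log_m\mathbb P[x_1\ldots x_n]=a_1+\cdots+a_n$, where $a_n\ge0$ is the information in the $n$th digit given the earlier ones. The integers split into classes $iS$, and the observation is that
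$$
\sum_{n\in iS}\frac{a_n}{n}=D\sum_{n\in iS}\frac1n
$$
exactly, for each class and each $x$. Summing over the classes that meet $[1,N]$ shows that the logarithmic means of $(a_n)$ are at most $D+o(1)$. The classical comparison of logarithmic and arithmetic means then gives \eqref{eq-goal}. Working digit by digit also shortens the other two estimates: the Minkowski dimension follows from dominated convergence, and the lower bound from the ordinary strong law and Fatou's lemma.

Much of the framework is inherited. The product measures, the equations on the prefix tree, their solution by monotone iteration, the optimal measure, and the use of Billingsley's lemma and the law of large numbers all come from \cite{KPS,PSSS}. The \emph{expectation} of our telescoping identity \eqref{eq-key} is the entropy computation of \cite[Section 4]{KPS} and \cite[Lemma 6.3]{PSSS}, and the average over $n=q^j$ in \cite{KPS} is a discrete kind of logarithmic mean. What we add is the use of the identity along each path, combined with the weights $1/n$ on all integers. No result of these papers is assumed.

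Section 2 states the results, numbered as in \cite{PSSS}, and Section 3 sets up the tools. Section 4 treats the Minkowski dimension, and Sections 5 and 6 the two bounds for the Hausdorff dimension. Section 7 gives examples beyond the original setting.

\section{Statement of results}

Let $S=\{1=\ell_1<\ell_2<\cdots\}$ be the multiplicative semigroup generated by distinct primes $p_1,\ldots,p_J$, where $J\ge1$. Let $I$ be the set of positive integers divisible by none of them, and put $\beta(y)=|I\cap[1,y]|$. We use just two facts about $S$ and $I$:
\begin{gather}
\text{each $n\in\N$ is uniquely of the form $n=i\ell_k$ with $i\in I$, $k\ge1$;}\label{eq-S1}\\
\gam:=\sum_{k\ge1}\frac1{\ell_k}<\infty\qquad\text{and}\qquad\lim_{y\to\infty}\frac{\beta(y)}{y}=\frac1\gam.\label{eq-S2}
\end{gather}
The first is unique factorization. For the second, $\gam=\prod_j(1-1/p_j)^{-1}$, while $I$ is periodic with density $\prod_j(1-1/p_j)$ by the Chinese remainder theorem.

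\medskip

\noindent{\bf Notation.} The letter $i$ always ranges over $I$, and logarithms are to base $m$. We write $x_1^n=x_1\ldots x_n$, and $[u]$ is the cylinder determined by a word $u$ of length $|u|$. Dimensions refer to the metric $m^{-\min\{n:\,x_n\ne y_n\}}$.

\medskip

For an arbitrary nonempty closed set $\Om\subset\Sigma_m$, define
$$
X=X_\Om^{(S)}=\{x\in\Sigma_m:\ x|_{iS}\in\Om\ \text{for all }i\in I\},\qquad x|_{iS}=(x_{i\ell_k})_{k\ge1}.
$$
By \eqref{eq-S1}, the map $x\mapsto(x|_{iS})_{i\in I}$ identifies $X$ with $\Om^I$. Let
$$
\Pref_k(\Om)=\{\om_1^k:\ \om\in\Om\},\qquad A_k=|\Pref_k(\Om)|\qquad(k\ge0).
$$
These words form a tree $\Pref(\Om)$ rooted at the empty word $\varnothing$. The children of $u$ are the prefixes of the form $uj$, where $j$ is a symbol, so every vertex has between $1$ and $m$ children. The tree is \emph{spherically symmetric} if any two vertices of the same length have equally many children.

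\begin{theorem}\label{th-mink}
The Minkowski dimension of $X$ exists, and
$$
\dim_M X=\frac1\gam\sum_{k\ge1}\Bigl(\frac1{\ell_k}-\frac1{\ell_{k+1}}\Bigr)\log A_k
=\frac1\gam\sum_{k\ge1}\frac{\log(A_k/A_{k-1})}{\ell_k}.
$$
\end{theorem}

The two series agree: write $\log A_k$ as the sum of its nonnegative increments and interchange the summations. (The first term of the second series is $\log A_1$. In the arXiv version of \cite{PSSS} it appears as $1$, its value when $A_1=m$.)

For a Borel probability measure $\mu$ on $\Om$, let $H_k^\mu=-\sum_{|u|=k}\mu[u]\log\mu[u]$ be the entropy of the first $k$ digits, and set
\begin{equation}\label{def-s}
s(\Om,\mu)=\frac1\gam\sum_{k\ge1}\Bigl(\frac1{\ell_k}-\frac1{\ell_{k+1}}\Bigr)H^\mu_k
=\frac1\gam\sum_{k\ge1}\frac{H^\mu_k-H^\mu_{k-1}}{\ell_k}.
\end{equation}
The second equality holds by the same interchange.

\begin{theorem}\label{th-var}
{\bf (i)} $\dim_H X=\max_\mu s(\Om,\mu)$, where $\mu$ runs over the Borel probability measures on $\Om$.

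{\bf (ii)} $\dim_H X=\dim_M X$ exactly when $\Pref(\Om)$ is spherically symmetric.
\end{theorem}

\begin{corollary}\label{cor-dim}
Let $r\ge2$ and let $n_1<\cdots<n_r$ be positive integers. The Hausdorff dimension of
$$
\{x\in\Sigma_m:\ x_{kn_1}\cdots x_{kn_r}=0\ \text{for all }k\ge1\}
$$
is strictly smaller than its Minkowski dimension.
\end{corollary}

\begin{proof}[Proof (from Theorem~\ref{th-var})]
Let $S$ be generated by the prime factors of $n_1\cdots n_r$. The set equals $X_\Om^{(S)}$, where $\Om$ is defined by requiring $\om_{k_1}\cdots\om_{k_r}=0$ whenever $(\ell_{k_1},\ldots,\ell_{k_r})=(\ell n_1,\ldots,\ell n_r)$ for some $\ell\in S$. Write $n_r=\ell_{h+1}$. Each constraint involves at least two coordinates, one of which has index greater than $h$. So $\Om$ contains $1^h0^\infty$, and $0^hj0^\infty$ for every symbol $j$. The constraint with $\ell=1$ forbids a nonzero symbol after $1^h$. Thus $1^h$ has one child, whereas $0^h$ has $m$.
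\end{proof}

The Hausdorff dimension can also be read off from equations on the tree. To treat the root like the other vertices, put
$$
\ell_0=\frac1\gam,\qquad \tau_k=\frac1{\ell_{k+1}}+\frac1{\ell_{k+2}}+\cdots\quad(k\ge0).
$$

\begin{lemma}\label{lem-t}
There is a function $t$ on $\Pref(\Om)$ such that, for all $k\ge0$ and $u\in\Pref_k(\Om)$,
\begin{equation}\label{eq-t}
1\le t(u)\le m^{\ell_k\tau_k}\qquad\text{and}\qquad t(u)^{\ell_{k+1}/\ell_k}=\sum_{j:\ uj\in\Pref(\Om)}t(uj).
\end{equation}
\end{lemma}

At the root this says that $1\le t(\varnothing)\le m$ and $t(\varnothing)^\gam=\sum_j t(j)$, so \eqref{eq-t} is exactly the system in \cite{PSSS}.

\begin{theorem}\label{th-haus}
For any solution $t$ of \eqref{eq-t}, $\ \dim_H X=\log t(\varnothing)$.
\end{theorem}

\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem-t}]
For $u\in\Pref_k(\Om)$ let $(\Phi t)(u)=\bigl(\sum_j t(uj)\bigr)^{\ell_k/\ell_{k+1}}$, the sum being over the children of $u$. The map $\Phi$ is monotone. It preserves the bounds in \eqref{eq-t}, since $u$ has between $1$ and $m$ children and
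$$
\bigl(m\cdot m^{\ell_{k+1}\tau_{k+1}}\bigr)^{\ell_k/\ell_{k+1}}=m^{\ell_k\tau_k}.
$$
Hence the iterates of the constant function $1$ increase pointwise to a limit within these bounds. The sums are finite, so the limit is fixed by $\Phi$.
\end{proof}

The next lemma is the standard one of Billingsley \cite{Bil}. We recall its proof for completeness.

\begin{lemma}\label{lem-bil}
Let $\nu$ be a Borel probability measure on $X$, and put $d(x)=\liminf_{n}\,(-\frac1n\log\nu[x_1^n])$.

{\bf (i)} If $d(x)\ge s$ for $\nu$-almost every $x$, then $\dim_HX\ge s$.

{\bf (ii)} If $d(x)\le s$ for every $x\in X$, then $\dim_HX\le s$.
\end{lemma}

\begin{proof}
It suffices to consider covers by cylinders. Let $\eps>0$.

(i) There are $N$ and a set $F$ with $\nu(F)>0$ such that $\nu[x_1^n]\le m^{-(s-\eps)n}$ for $x\in F$ and $n\ge N$. So any cover of $X$ by cylinders $[u]$ with $|u|\ge N$ has $\sum m^{-(s-\eps)|u|}\ge\nu(F)$.

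(ii) For each $N$, the cylinders with $|u|\ge N$ and $\nu[u]\ge m^{-(s+\eps)|u|}$ cover $X$. They satisfy $\sum m^{-(s+2\eps)|u|}\le\sum_{n\ge N}m^{-\eps n}$, which tends to $0$.
\end{proof}

Given a probability measure $\mu$ on $\Om$, let $\Pmu$ be the measure on $X$ under which the sequences $x|_{iS}$ are independent with law $\mu$. For $\om$ in the support of $\mu$, define the information in the $k$th digit by
$$
c_k(\om)=-\log\frac{\mu[\om_1^k]}{\mu[\om_1^{k-1}]}\ \ge0\qquad(k\ge1).
$$
Its integral is $H_k^\mu-H_{k-1}^\mu$, so \eqref{def-s} reads
\begin{equation}\label{eq-s}
s(\Om,\mu)=\frac1\gam\sum_{k\ge1}\frac1{\ell_k}\int c_k\,d\mu.
\end{equation}
Since $c_1(\om)+\cdots+c_k(\om)=-\log\mu[\om_1^k]$, independence gives
\begin{equation}\label{eq-chain}
-\log\Pmu[x_1^n]=\sum_{k\ge1}\ \sum_{i\le n/\ell_k}c_k(x|_{iS})
\end{equation}
whenever all the $x|_{iS}$ lie in the support of $\mu$. This is the case for $\Pmu$-almost every $x$, and for every $x\in X$ if the support is all of $\Om$.

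\section{Minkowski dimension of $X_\Om^{(S)}$}

\begin{proof}[Proof of Theorem~\ref{th-mink}]
A prefix of $X$ is chosen separately on each class $iS$, so $|\Pref_n(X)|=\prod_{i\le n}A_{|iS\cap[1,n]|}$. Writing each factor as a product of ratios $A_k/A_{k-1}$, we get
$$
\frac{\log|\Pref_n(X)|}{n}=\sum_{k\ge1}\frac{\beta(n/\ell_k)}{n}\,\log\frac{A_k}{A_{k-1}}.
$$
The $k$th term lies in $[0,1/\ell_k]$, and $\beta(n/\ell_k)/n\to1/(\gam\ell_k)$ by \eqref{eq-S2}. The theorem follows by dominated convergence.
\end{proof}

\section{Lower bound for $\dim_H X_\Om^{(S)}$}

Let $\mu$ be any probability measure on $\Om$. For fixed $k$, the variables $c_k(x|_{iS})$, $i\in I$, are independent and identically distributed under $\Pmu$, and take finitely many values. By the strong law of large numbers and \eqref{eq-S2}, almost surely
$$
\lim_{n\to\infty}\frac1n\sum_{i\le n/\ell_k}c_k(x|_{iS})=\frac1{\gam\ell_k}\int c_k\,d\mu\qquad\text{for all }k\ge1.
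$$
All terms are nonnegative, so Fatou's lemma applies to the sum over $k$ in \eqref{eq-chain}. With \eqref{eq-s}, it gives $\liminf_n(-\frac1n\log\Pmu[x_1^n])\ge s(\Om,\mu)$ almost surely. By Lemma~\ref{lem-bil}(i),
\begin{equation}\label{eq-lower}
\dim_HX\ge s(\Om,\mu)\qquad\text{for every }\mu.
\end{equation}

\section{Upper bound for $\dim_H X_\Om^{(S)}$, and Theorems \ref{th-var} and \ref{th-haus}}

Let $t$ solve \eqref{eq-t} and put $D=\log t(\varnothing)$. By \eqref{eq-t}, and because $\Om$ is closed, the transition probabilities
$$
\frac{\mu[uj]}{\mu[u]}=\frac{t(uj)}{t(u)^{\ell_{k+1}/\ell_k}},\qquad uj\in\Pref_{k+1}(\Om),\ k\ge0,
$$
define a probability measure $\mu$ with support $\Om$. Taking logarithms, we find for every $\om\in\Om$ and $k\ge1$ that
$$
\frac{c_k(\om)}{\ell_k}=\frac{\log t(\om_1^{k-1})}{\ell_{k-1}}-\frac{\log t(\om_1^k)}{\ell_k}.
$$
The last fraction lies in $[0,\tau_k]$, so it tends to $0$. As $1/\ell_0=\gam$, summing over $k$ yields
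\begin{equation}\label{eq-key}
\sum_{k\ge1}\frac{c_k(\om)}{\ell_k}=\gam D\qquad\text{for every }\om\in\Om.
\end{equation}

\begin{lemma}\label{lem-up}
For every $x\in X$, $\ \liminf_n\,(-\frac1n\log\Pmu[x_1^n])\le D$.
\end{lemma}

\begin{proof}
For $n=i\ell_k$ put $a_n=c_k(x|_{iS})\ge0$. Each $n\le N$ lies in a class $iS$ with $i\le N$, so \eqref{eq-key} gives
\begin{equation}\label{eq-harm}
\sum_{n\le N}\frac{a_n}{n}\ \le\ \sum_{i\le N}\frac1i\sum_{k\ge1}\frac{c_k(x|_{iS})}{\ell_k}\ =\ \gam D\sum_{i\le N}\frac1i.
\end{equation}
Let $T_n=a_1+\cdots+a_n-\gam D\beta(n)$, with $T_0=0$. Summation by parts and \eqref{eq-harm} show that, for all $N$,
$$
\frac{T_N}{N}+\sum_{n=1}^{N-1}\frac{T_n}{n(n+1)}=\sum_{n=1}^N\frac{T_n-T_{n-1}}{n}\le0.
$$
If $\liminf T_n/n$ were positive, the left side would tend to $+\infty$ with the harmonic series. Hence $\liminf T_n/n\le0$. This is the claim, because $a_1+\cdots+a_n=-\log\Pmu[x_1^n]$ by \eqref{eq-chain}, and $\gam\beta(n)/n\to1$.
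\end{proof}

\begin{proof}[Proof of Theorems \ref{th-var}(i) and \ref{th-haus}]
Lemmas \ref{lem-up} and \ref{lem-bil}(ii) give $\dim_HX\le D$. Integrating \eqref{eq-key} and using \eqref{eq-s} gives $s(\Om,\mu)=D$. Together with \eqref{eq-lower}, this proves both statements and shows that $\mu$ attains the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-var}(ii)]
Here we follow \cite{PSSS}. For any probability measure $\nu$ on $\Om$ we have $H_k^\nu\le\log A_k$, with equality exactly when $\nu[u]=1/A_k$ for all $u\in\Pref_k(\Om)$. Compare the first series in Theorem~\ref{th-mink} with the first series in \eqref{def-s}. The weights are positive and the maximum in part (i) is attained, so the dimensions agree if and only if some $\nu$ is uniform on every level of the tree. If such a $\nu$ exists, each vertex of length $k$ has $A_{k+1}/A_k$ children. Conversely, on a spherically symmetric tree, dividing the mass of each vertex equally among its children produces such a $\nu$.
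\end{proof}

\section{Further examples}

Only \eqref{eq-S1} and \eqref{eq-S2} were used. Theorems \ref{th-mink}, \ref{th-var} and \ref{th-haus} therefore hold for any two sets $S,I\subset\N$, with $S$ infinite, that have these properties. Moreover, Saffari \cite{Saf} proved that \eqref{eq-S1} and $\gam<\infty$ already force $I$ to have density $1/\gam$. So $S$ may, for instance, be generated by any infinite set of primes with $\sum1/p<\infty$. In the following example the series $\sum_k k/\ell_k$, which controls the truncation in \cite{PSSS}, diverges.

\begin{example}
Let $X$ consist of those $x\in\Sigma_2$ with $x_ax_b=0$ whenever $a\ne b$ and $ab$ is a perfect square. Take $\ell_k=k^2$ and let $I$ be the set of squarefree integers, so that \eqref{eq-S1} and \eqref{eq-S2} hold with $\gam=\pi^2/6$. Then $X=X_\Om^{(S)}$, where $\Om$ is the set of sequences containing at most one $1$, and $A_k=k+1$. The solution $t$ constructed in Section 3 equals $1$ on words containing a $1$, and
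$$
t(0^k)=\bigl(1+t(0^{k+1})\bigr)^{k^2/(k+1)^2}\qquad(k\ge1).
$$
Consequently
\begin{align*}
\dim_HX&=\frac6{\pi^2}\log_2\Bigl(1+\Bigl(1+\bigl(1+(1+\cdots)^{9/16}\bigr)^{4/9}\Bigr)^{1/4}\Bigr),\\
\dim_MX&=\frac6{\pi^2}\sum_{k\ge1}\frac{\log_2(1+1/k)}{k^2}.
\end{align*}
The first number is strictly smaller, since the word $0$ has two children and the word $1$ has one.
\end{example}

\end{document}
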